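# Bicompleteness Theorems for Independence-Friendly Logic with Mixed Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Burgess' theorem, the models of a sentence of independence-friendly logic (IF) constrain the models of its dual negation only by being disjoint from them. Equilibrium semantics, in which the players may randomize, removes this indeterminacy on finite structures: the values of $\phi$ and $\neg\phi$ sum to $1$. We determine what happens on infinite structures, where the minimax theorem fails. On structures that code their finite subsets, such as expansions of arithmetic, $(f,g)$ is the pair of values of a sentence and its dual negation just in case $f$ and $g$ are $\Sigma^1_1$ and $f\le h\le 1-g$ for some first-order definable function $h$. Every such pair is realized by a sentence with perfect recall, although with pure strategies these sentences have only first-order power. The sentences obeying the minimax theorem define exactly the first-order functions. On arbitrary countably infinite structures equipped with a number sort, a function bounded away from $0$ is the value of a sentence just in case it is $\Sigma^1_1$ and Lipschitz for a query distance between structures.

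## 1 Introduction

### 1.1 The Dual Negation, Burgess' Theorem, and Mixed Strategies

A sentence of *independence-friendly logic* (IF) [8, 13] describes a game of imperfect information between two players, Eloise and Abelard. In the game for $\forall x(\exists y/x)\,x=y$, for instance, Eloise must match Abelard's choice without having seen it. A sentence is true if Eloise has a winning strategy, and its *dual negation* $\neg\phi$ is the same game with the roles exchanged.

As the example shows, it may be that neither player has a winning strategy. Burgess [4] proved that the resulting gap is arbitrary: any two disjoint classes definable in existential second-order logic ($\Sigma^1_1$) are the classes of models of some sentence and of its dual negation. He worked with Henkin sentences; for IF and dependence logic, see [5, 12]. Anttila [1] calls a logic *bicomplete* for a class of pairs if these are exactly the pairs of meanings of a formula and its negation. He proves bicompleteness theorems for a range of team logics, uses them to measure how far the meaning of $\phi$ falls short of fixing that of $\neg\phi$, and asks for further theorems of this kind and for applications.

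Game theory has a standard remedy for games without winning strategies, which is to let the players randomize. Ajtai suggested applying it to logic (see [3]), and Sevenster and Sandu [16] developed the suggestion into *equilibrium semantics*; see also [13, 7]. Let $v(\phi)$ be the supremum of the probabilities of winning that Eloise can guarantee. On a finite structure, von Neumann's minimax theorem gives
$$v(\neg\phi)=1-v(\phi).$$
The dual negation is then an operation on values, and the phenomenon Burgess described disappears.

On infinite structures the minimax theorem fails, and for this reason equilibrium semantics has been studied on finite ones (see, e.g., [15, Section 2]). Yet Burgess' theorem, and Hintikka's foundational claims for IF, concern infinite structures. There each sentence still has a pair of values $(v(\phi),v(\neg\phi))$, and three questions arise. Which functions are values? How far does $v(\phi)$ constrain $v(\neg\phi)$? And what can be expressed by the sentences for which the minimax equation survives?

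### 1.2 Burgess and Bicompleteness Theorems for Equilibrium Semantics

In the first part of the paper we answer all three questions for *coded* structures, those that contain their own finite subsets. These include every expansion of $(\mathbb N,+,\times)$ and the hereditarily finite sets over any structure.

- The values of sentences are exactly the $\Sigma^1_1$ functions (Theorem 2.13).
- The pairs of values are exactly the pairs $(f,g)$ of $\Sigma^1_1$ functions with $f\le h\le 1-g$ for some first-order function $h$ (Theorem 2.14). The evident constraint $f+g\le1$ is not sufficient.
- The sentences obeying the minimax equation define exactly the first-order functions (Corollary 2.15).

Moreover, every pair is realized by a sentence with *perfect recall*, in which no player ever forgets anything. This contrasts with both familiar settings. With pure strategies, sentences with perfect recall have only first-order power [13]. On finite structures their values are computable in polynomial time [11], whereas those of general IF sentences can be NP-hard. On coded structures, randomization does all the work otherwise done by Henkin quantifiers and signalling.

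Some coding is necessary for these results, and a linear order is not enough (Example 3.3). In the second part we identify the obstruction. On arbitrary countably infinite structures with a separate number sort, the values bounded away from $0$ are exactly the $\Sigma^1_1$ functions that satisfy a Lipschitz condition (Theorem 3.4).

We treat coded structures in Section 2 and general countable structures in Section 3, and conclude in Section 4.

### 1.3 Remarks on Earlier Work

Sevenster and Sandu [16] showed that every rational in $[0,1]$ is a value, and gave bounds on the expressive power of equilibrium semantics on finite structures. Hanneke, Livni, and Moran [6] and Holzman [9] give combinatorial conditions for the minimax theorem to hold in infinite one-move games. Prikry and Sudderth [14] study the measurability of values of parametrized games. We know of no earlier characterization of IF values, or of pairs of values, on infinite structures.

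Several of our tools are borrowed. The last step of Theorem 2.14 is Burgess' construction, in the form used in [1]. The game $\theta_0$ is Wald's [17], and Lemma 2.9 is the usual jointly controlled lottery. Checking one prover against another, as in Section 3, is standard in multi-prover proofs. The new ingredients are the Separation theorem (2.8), the perfect-recall test for $\Sigma^1_1$ statements (Lemmas 2.11 and 2.12), and the characterization by query distance.

## 2 A Burgess Theorem for Equilibrium Semantics

In this section, we fix the semantics (Section 2.1), find the constraints that all pairs of values obey (Section 2.2), and prove that on coded structures there are no others (Section 2.3).

### 2.1 Preliminaries

**Definition 2.1 (Syntax and games).** Vocabularies are finite. IF formulas are generated by
$$\phi::=\alpha\mid\neg\phi\mid(\phi\wedge\phi)\mid(\phi\vee\phi)\mid(\exists x/W)\phi\mid(\forall x/W)\phi,$$
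where $\alpha$ is atomic and $W$ is a finite set of variables, omitted when empty. No variable is quantified twice along a branch. Free variables are treated as constants and are never slashed.

In the game for $\phi$ on $M$, Eloise begins as verifier and Abelard as falsifier. The verifier moves at $\vee$ and $\exists$, and the falsifier at $\wedge$ and $\forall$. The roles are exchanged at $\neg$. At an atom, the verifier wins if it is true and loses otherwise.

A move at $(Qx/W)$ *sees* all previously quantified variables outside $W$; a move at a connective sees all of them. An *information set* is an occurrence of a quantifier or binary connective together with values for the variables seen there. A *pure strategy* assigns a move to each information set of its player.

A sentence has *perfect recall* if every move sees all variables seen or chosen at earlier moves of the same player.

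There is more than one reasonable notion of mixed strategy in an infinite game. Everything in Section 2 holds under each of the following conventions.

- **(F)** Structures have any cardinality, and a mixed strategy is a finitely supported distribution on pure strategies.
- **(B)** Structures are countable, and a mixed strategy is a Borel probability measure on the set of pure strategies, which is a product of countable discrete spaces. This includes behavioural strategies.

In both cases, the move made at a given information set is a random variable with countable range. For each $\varepsilon>0$, it therefore lies in some finite set with probability greater than $1-\varepsilon$.

**Definition 2.2 (Values).** The *guarantee* of a mixed strategy of Eloise is the infimum, over Abelard's pure strategies, of her probability of winning. The *value* $v_M(\phi)$ is the supremum of her guarantees. Relative to a class $\mathcal K$ of structures, $v(\phi)$ denotes the function $M\mapsto v_M(\phi)$. We say that $\phi$ is *determined* on $\mathcal K$ if $v(\phi)+v(\neg\phi)=1$.

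Thus $v(\neg\phi)$ is the supremum of Abelard's guarantees in the game for $\phi$. A randomized reply is an average of pure replies, so we may let Abelard randomize when bounding a guarantee from above.

**Fact 2.3.**

(i) $v(\phi\vee\psi)=\max(v(\phi),v(\psi))$ and $v(\phi\wedge\psi)=\min(v(\phi),v(\psi))$. The De Morgan and double negation laws preserve values.

(ii) If $x$ occurs in no slash set, then $v_M(\exists x\phi)=\sup_{a\in M}v_M(\phi(a))$.

(iii) If $\bar Q$ is a quantifier prefix and $\psi$ is first-order, then in computing the values of $\bar Q\psi$ and its negation we may stop after $\bar Q$, with Eloise winning just in case $\psi$ is true.

*Proof.* In (i) and (ii), all later moves are made in knowledge of the first. If the first move is Abelard's, Eloise needs a strategy for each subgame. If it is Eloise's, condition her strategy on it and let Abelard reply separately in each subgame. The laws in (i) do not change the game. For (iii), all variables are visible during the game for $\psi$. So each player has a single pure strategy that wins it from every assignment at which the truth value of $\psi$ favours that player. ∎

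Let $\mathrm{HF}(M)$ consist of the elements of $M$, as urelements, and the hereditarily finite sets over them. It carries membership, a predicate for the urelements, and the relations of $M$. First-order logic in $\mathrm{HF}(M)$ is a form of weak second-order logic for $M$. It uniformly defines the natural and rational numbers, finite sequences and functions, and the usual operations on them [2].

**Definition 2.4 (Coded classes).** A class $\mathcal K$ is *coded* if there are first-order formulas $U(x)$ and $x\in y$ such that, for each $M\in\mathcal K$, the structure $(M,U,\in)$ is isomorphic to the hereditarily finite sets over a set of urelements. We put $M^*:=M$ when working in a coded class, and $M^*:=\mathrm{HF}(M)$ otherwise.

Any class of expansions of $(\mathbb N,+,\times)$ is coded, by Ackermann's interpretation. So is any class of structures of the form $\mathrm{HF}(A)$. Adding constants preserves the property, so our results also apply to formulas with parameters.

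**Definition 2.5 (Definable functions).** A function $f:\mathcal K\to[0,1]$ is *first-order* (respectively $\Sigma^1_1$) if there is a first-order (respectively existential second-order) formula $\chi(q)$ such that, for all $M\in\mathcal K$ and all rationals $q$,
$$M^*\vDash\chi(q)\iff q<f(M).$$

### 2.2 Bicompleteness and Incompatibility

Adapting [1], we say that a set of sentences is *bicomplete* on $\mathcal K$ for a class of pairs of functions if these are exactly the pairs $(v(\phi),v(\neg\phi))$ with $\phi$ in the set. There are two natural candidates for the relevant notion of incompatibility.

**Definition 2.6 (Sum-incompatibility and separation).** Functions $f,g:\mathcal K\to[0,1]$ are *sum-incompatible* if $f+g\le1$. They are *first-order separated* if $f\le h\le1-g$ for some first-order function $h$.

We first bound the complexity of each member of a pair.

**Proposition 2.7.** On any class of structures, $v(\phi)$ is $\Sigma^1_1$.

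*Proof.* Plays are tuples of bounded length, and the set of plays lost by Eloise is first-order definable. Call a set of plays *coherent* if no two of them contain different moves of Abelard at the same information set. For a mixed strategy $\mu$ and a play $z$, let $r_\mu(z)$ be the probability that Eloise's strategy prescribes all her moves in $z$.

Against a pure strategy $\tau$, she loses with probability $\sum r_\mu(z)$, summed over the lost plays that follow $\tau$. Hence the guarantee of $\mu$ is
$$1-\sup_L\sum_{z\in L}r_\mu(z),$$
where $L$ ranges over finite coherent sets of lost plays. Given $r_\mu$, it is first-order in $M^*$ to say that this exceeds $q$.

It remains to describe $\mu$ by relations on $M^*$. Under (F), it suffices to consider uniform distributions on finite lists of pure strategies. Such a list is one function of an index and an information set.

Under (B), use the probabilities $m(\pi)$ that the strategy extends a finite partial strategy $\pi$, coded by their left cuts. By Kolmogorov's extension theorem, a nonnegative function $m$ arises in this way just in case $m(\emptyset)=1$ and $m(\pi)=\sum_a m(\pi\cup\{(I,a)\})$ for every information set $I$ of Eloise outside the domain of $\pi$. These conditions are first-order. In both cases $r_\mu$ is definable from the code. ∎

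With pure strategies, $\phi$ is separated from $\neg\phi$ by the sentence obtained by erasing the slashes. This does not work for values: $\forall x(\exists y/x)\,x=y$ has value $1/n$ on an $n$-element set, but erasing the slash gives value $1$. Instead, we let the players announce in turn the finite sets from which they will choose.

**Theorem 2.8 (Separation theorem).** On any class of structures, $v(\phi)$ and $v(\neg\phi)$ are first-order separated.

*Proof.* Let the plays have at most $d$ moves. Given nonempty finite sets $X_1,Y_1,\dots,X_d,Y_d\subseteq M$, restrict the game as follows. If the $i$th move is a quantifier move, it must lie in $X_i$ when it is Eloise's and in $Y_i$ when it is Abelard's. The restricted game is finite, so it has a minimax value $V(X_1,Y_1,\dots,X_d,Y_d)$. Put
$$h(M):=\sup_{X_1}\inf_{Y_1}\cdots\sup_{X_d}\inf_{Y_d}V(X_1,Y_1,\dots,X_d,Y_d).$$

We have $q<V$ just in case some mixed strategy with rational weights guarantees more than $q$ in the restricted game. Such strategies are elements of $M^*$, so $V$ is first-order. Suprema and infima preserve this, since $q<\sup_x u(x)$ iff $\exists x\,(q<u(x))$, and $q<\inf_x u(x)$ iff $\exists q'>q\,\forall x\,(q'<u(x))$. Hence $h$ is first-order.

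Let $\mu$ have guarantee $w$ in the full game, and let $\varepsilon>0$. Suppose the sets with index less than $i$ have been chosen. Only finitely many of Eloise's information sets for an $i$th quantifier move have all their visible values in those sets. Choose $X_i$ so that, with probability at least $1-\varepsilon/d$, her moves at all these information sets lie in $X_i$.

However the $Y_i$ are chosen, her strategy then restricts to a legal strategy of the finite game with probability at least $1-\varepsilon$. When it does not, let her play arbitrarily. Every strategy of Abelard in the finite game extends to the full game, so $V\ge w-\varepsilon$. As $X_i$ depends only on earlier sets, $h(M)\ge w-\varepsilon$. Thus $v(\phi)\le h$.

The same argument applied to Abelard and the sets $Y_i$ gives $v(\neg\phi)\le1-h$. ∎

### 2.3 The Theorems

Throughout this section $\mathcal K$ is coded. We need three kinds of games. For $x\in M$, let $\langle x\rangle$ be $x$ if $x$ is a rational in $[0,1)$, and $0$ otherwise. Let $\#x$ be $x$ if $x$ is a natural number, and $0$ otherwise. Write $\oplus$ for addition modulo $1$.

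**Lemma 2.9 (Lotteries).** For each first-order $h$, there is a sentence $\lambda_h$ with perfect recall such that $v(\lambda_h)=h$ and $v(\neg\lambda_h)=1-h$.

*Proof.* Let $\lambda_h:=\exists x(\forall y/x)\,\big(\langle x\rangle\oplus\langle y\rangle<h\big)$. Suppose one player chooses uniformly from $\{0,1/K,\dots,(K-1)/K\}$. Whatever the other does, the $K$ possible sums lie one in each interval $[i/K,(i+1)/K)$. So Eloise's probability of winning is within $1/K$ of $h$. ∎

**Lemma 2.10 (Wald's game).** The sentence $\theta_0:=\exists x(\forall y/x)\,(\#x>\#y)$ has perfect recall, and $v(\theta_0)=v(\neg\theta_0)=0$.

*Proof.* Given a mixed strategy of either player, some number exceeds that player's choice with probability at least $1-\varepsilon$. The opponent plays this number. ∎

The third game tests a $\Sigma^1_1$ statement. With imperfect recall, one can ask Eloise for two pieces of a witness independently and compare them. With perfect recall, she would remember her first answer. We therefore ask for just one piece. If there is no witness, her answers must drift as the requested piece grows, and Abelard can detect this from their distribution.

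Let $G$ be a set of finite partial functions on $M$ that is closed under restriction. Call its members *good*. A *witness* is a function $F:M\to M$ all of whose finite restrictions are good.

**Lemma 2.11 (Drift).** Suppose that there is no witness. Fix a mixed strategy and, for each finite $s\subseteq M$, an information set; let $p_s$ be the random move made there. Call $p_s$ *correct* if it is a good function with domain $s$.

Then for each $\varepsilon>0$ there is a finite $t_0\subseteq M$ with the following property. For every finite $t\supseteq t_0$ and every finite set $R$ of functions with domain $t$, there is a finite $s\supseteq t$ such that
$$\Pr(p_s\text{ is correct and }p_s{\restriction}t\in R)<\varepsilon.$$

*Proof.* Let $\mathcal U$ be an ultrafilter on the finite subsets of $M$ that contains $\{s:s\supseteq t\}$ for each finite $t$. For finite functions $p$ and finite sets $t$, put
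$$\nu(p):=\lim_{s\to\mathcal U}\Pr(p_s\text{ is correct and extends }p),\qquad m(t):=\sum_{\operatorname{dom}p=t}\nu(p).$$
If $\nu(p)>0$, then $p$ is good. Limits commute with finite sums. So $m(t)\le1$, and for $t'\supseteq\operatorname{dom}p$ we have
$$\sum\{\nu(p'):p'\supseteq p,\ \operatorname{dom}p'=t'\}\le\nu(p).\tag{1}$$
Hence $m(t)$ can only decrease as $t$ grows. The probability in the statement has $\mathcal U$-limit $\sum_{p\in R}\nu(p)\le m(t)$. It therefore suffices to find $t_0$ with $m(t_0)<\varepsilon$.

Under (F), consider one pure strategy in the support. Call $p$ *stable* if, for $\mathcal U$-almost all $s$, this strategy's move is correct and extends $p$. Stable functions are good, pairwise compatible, and closed under restriction. If every finite set were the domain of one, their union would be a witness. So some finite set is contained in the domain of none. Let $t_0$ be the union of these sets over the finitely many strategies in the support. Then $m(t_0)=0$.

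Under (B), let $\emptyset=u_0\subseteq u_1\subseteq\cdots$ be finite sets with union $M$. For $p$ with domain $u_n$, put
$$w(p):=\lim_{l\to\infty}\sum\{\nu(p'):p'\supseteq p,\ \operatorname{dom}p'=u_l\}.$$
By (1), the limit exists and $w(p)\le\nu(p)$. Also, $w(p)$ is the sum of $w(p')$ over the extensions $p'$ of $p$ with domain $u_{n+1}$. This follows by dominated convergence, with the summable bound $\nu(p')$.

If $w(\emptyset)>0$, we can thus build a chain of functions with domains $u_0,u_1,\dots$ on which $w$ is positive. They are good, so their union is a witness. Hence $\lim_l m(u_l)=w(\emptyset)=0$. ∎

**Lemma 2.12 (Testing with perfect recall).** For each existential second-order formula $\chi(q)$, there is an IF formula $\kappa(q)$ with perfect recall such that $v_M(\kappa(q))=1$ if $M\vDash\chi(q)$, and $v_M(\kappa(q))=0$ otherwise.

*Proof.* Write $\chi(q)$ in Skolem form $\exists f_1\dots f_l\,\forall\bar x\,\eta$, with $\eta$ quantifier-free. Code the $f_i$ by a single function $F$, with $F((i,\bar a))=f_i(\bar a)$. Call a finite function $p$ *good* if there is no $\bar x$ for which $p$ supplies all the values needed to evaluate $\eta$ and $\eta$ comes out false. Goodness is first-order in $p$ and $q$, and is closed under restriction. A witness exists just in case $M\vDash\chi(q)$.

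A *$k$-challenge* is a tuple $b=(t,(s_i,S_i)_{i<k})$, where $t\subseteq s_i$ are finite sets and the $S_i$ are pairwise disjoint finite sets of functions with domain $t$. Let
$$\kappa(q):=\exists k\,\forall b\,(\exists j/b)\,\forall s\,(\exists p/b)\,\psi,$$
where the first-order formula $\psi$ says:

> $j<k$ are natural numbers; and if $b$ is a $k$-challenge and $s=s_j$, then $p$ is good, has domain $s$, and $p{\restriction}t\notin S_j$.

Abelard sees everything. Eloise sees everything except $b$ until the game for $\psi$ begins, and everything thereafter. So $\kappa$ has perfect recall.

Suppose that $F$ is a witness. Eloise fixes $k$, chooses $j<k$ uniformly, and answers a set $s$ with $F{\restriction}s$. Abelard's challenge is chosen before $j$, and $F{\restriction}t$ belongs to at most one $S_j$. She therefore wins with probability at least $1-1/k$. Since $k$ is arbitrary, the value is $1$.

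Suppose that there is no witness, and fix a mixed strategy and $\varepsilon>0$. Abelard sees $k$, so we may condition on it and assume it is a positive integer. Eloise's choice of $j$ does not depend on $b$. For each $j<k$ of positive probability, let $\Pr_j$ be her strategy conditioned also on $j$, and let $p_s$ be her answer at the information set given by $k,j,s$. Apply Lemma 2.11 to each $\Pr_j$, and let $t$ be the union of the resulting sets $t_0$.

Define $(s_j,S_j)$ by recursion on $j$, writing $R_j:=\bigcup_{i<j}S_i$. If $j$ has probability $0$, take $(t,\emptyset)$. Otherwise, choose $s_j\supseteq t$ such that
$$\Pr\nolimits_j(p_{s_j}\text{ is correct and }p_{s_j}{\restriction}t\in R_j)<\varepsilon.$$
Then choose a finite set $S_j$ of functions with domain $t$, disjoint from $R_j$, such that
$$\Pr\nolimits_j(p_{s_j}\text{ is correct and }p_{s_j}{\restriction}t\notin R_j\cup S_j)<\varepsilon.$$
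This is possible because $p_{s_j}$ has countable range. Abelard plays this challenge and answers $j$ with $s_j$. Eloise then wins with probability less than $2\varepsilon$. ∎

We can now characterize the values, and then the pairs of values.

**Theorem 2.13 (Expressive completeness).** For $f:\mathcal K\to[0,1]$ on a coded class, the following are equivalent:

(i) $f$ is $\Sigma^1_1$.

(ii) $f=v(\phi)$ for an IF sentence $\phi$.

(iii) $f=v(\phi)$ for an IF sentence $\phi$ with perfect recall.

*Proof.* (iii) ⟹ (ii) is trivial, and (ii) ⟹ (i) is Proposition 2.7. For (i) ⟹ (iii), let $\chi(q)$ define $f$ and take $\kappa(q)$ from Lemma 2.12. By Lemma 2.9, there is a lottery $\lambda(q)$ whose value is $q$ when $q$ is a rational in $[0,1]$, and $0$ otherwise. Put $\phi:=\exists q\,(\kappa(q)\wedge\lambda(q))$. By Fact 2.3,
$$v_M(\phi)=\sup\big(\{0\}\cup\{q\in\mathbb Q\cap[0,1]:q<f(M)\}\big)=f(M).\qquad∎$$

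**Theorem 2.14 (Burgess theorem for equilibrium semantics).** For $f,g:\mathcal K\to[0,1]$ on a coded class, the following are equivalent:

(i) $f$ and $g$ are $\Sigma^1_1$ and first-order separated.

(ii) There is an IF sentence $\theta$ with $v(\theta)=f$ and $v(\neg\theta)=g$.

(iii) There is such a sentence with perfect recall.

*Proof.* (iii) ⟹ (ii) is trivial, and (ii) ⟹ (i) follows from Proposition 2.7 and Theorem 2.8. For (i) ⟹ (iii), let $h$ be first-order with $f\le h\le1-g$. Let $\phi$ and $\psi$ be sentences with perfect recall and values $f$ and $g$.

Put $\phi_0:=\phi\vee\theta_0$ and $\psi_0:=\psi\vee\theta_0$. By Fact 2.3 and Lemma 2.10, these still have values $f$ and $g$, while $v(\neg\phi_0)=v(\neg\psi_0)=0$. Let $\theta:=(\phi_0\wedge\lambda_h)\vee\neg\psi_0$. Then
$$v(\theta)=\max(\min(f,h),0)=f,\qquad v(\neg\theta)=\min(\max(0,1-h),g)=g.$$
Boolean combinations of sentences with perfect recall have perfect recall. ∎

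**Corollary 2.15 (Bicompleteness).** On every coded class, both IF and its perfect-recall fragment are bicomplete for the first-order separated pairs of $\Sigma^1_1$ functions. The values of the determined sentences of either logic are exactly the first-order functions.

*Proof.* The first claim restates the theorem. For the second, if $g=1-f$, then $f\le h\le1-g$ forces $h=f$. The converse is Lemma 2.9. ∎

Taking $\mathcal K$ to consist of arithmetic alone, we learn which real numbers are values.

**Corollary 2.16 (Values in arithmetic).** Reals $r,s\in[0,1]$ are the values in $(\mathbb N,+,\times)$ of some sentence and its dual negation just in case their left cuts are $\Sigma^1_1$ and either

- $r+s<1$, or
- $r+s=1$ and $r$ is arithmetical.

*Proof.* A first-order function on this class is an arithmetical real. If $r+s<1$, some rational lies between $r$ and $1-s$. ∎

For example, let $r:=\sum_{n\in T}3^{-n-1}$, where $T$ is the set of codes of true first-order sentences of arithmetic. The set $T$ is $\Delta^1_1$, so both $r$ and $1-r$ are values. But $r$ computes $T$ and so is not arithmetical. Hence $(r,1-r)$ is not a pair of values, and the Burgess theorem fails for sum-incompatibility.

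As an application, we obtain a counterpart of Hintikka's truth definition for IF within IF [8], together with its limit.

**Corollary 2.17 (Self-definability).** In $(\mathbb N,+,\times)$, there is a formula $\Theta(x)$ with perfect recall such that $v(\Theta(\ulcorner\phi\urcorner))=v(\phi)$ for every IF sentence $\phi$. No IF formula with this property also satisfies $v(\neg\Theta(\ulcorner\phi\urcorner))=v(\neg\phi)$ for every $\phi$.

*Proof.* The game for $\phi$ is computable from its code, so the definition in Proposition 2.7 is uniform in $\ulcorner\phi\urcorner$. Apply Theorem 2.13 to the structures $(\mathbb N,+,\times,n)$. If $\Theta$ had both properties, Theorem 2.8 would give a first-order function $h(n)$ equal to $1$ on the codes of true first-order sentences and to $0$ on the codes of false ones. This contradicts Tarski's theorem. ∎

## 3 Expressive Completeness Without Coding

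In this section, we show that values vary continuously with the structure (Section 3.1). We then show that, given a number sort, continuity and definability characterize the values bounded away from $0$ (Section 3.2).

We use convention (B). Fix a finite relational vocabulary, and let $\mathcal C$ be the class of all its countably infinite structures. For $A\in\mathcal C$, let $A^+$ be the disjoint union of $A$ and $(\mathbb N,+,\times)$, with a predicate for $\mathbb N$ and with the operations treated as relations. Players in $A^+$ can name numbers, but a single move cannot name a finite subset of $A$.

### 3.1 The Query Distance

**Definition 3.1 (Query distance).** A *translation* between $B$ and $A$ is a pair of maps $\alpha:B\to A$ and $\beta:A\to B$. A *$k$-probe* is a deterministic procedure, not necessarily computable, that adaptively asks for at most $k$ values $\alpha(b)$ or $\beta(a)$. Each query and its answer form a pair in $B\times A$. The probe *exposes* the translation if these pairs do not form a partial isomorphism. Put
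$$d_k(A,B):=\inf_{\rho}\ \sup_{P}\ \rho(P\text{ exposes the translation}),$$
where $\rho$ ranges over Borel probability measures on translations and $P$ over $k$-probes.

A function $f$ on $\mathcal C$ is *Lipschitz* if there are $C$ and $k$ such that $|f(A)-f(B)|\le C\,d_k(A,B)$ for all $A,B\in\mathcal C$.

The distance is symmetric and vanishes on isomorphic structures. It is small when a random translation can pass for an isomorphism under any $k$ queries.

**Proposition 3.2.** If the plays for $\phi$ have at most $k$ moves, then $|v_{A^+}(\phi)-v_{B^+}(\phi)|\le d_{2k}(A,B)$. The same holds for games played on $A$ and $B$ themselves.

*Proof.* Extend translations by the identity on numbers and on choices at connectives. Let Eloise draw $\sigma$ from a mixed strategy with guarantee $w$ on $B^+$, and independently draw $(\alpha,\beta)$ from $\rho$. On $A^+$, she answers visible values $\bar a$ with $\alpha(\sigma(\beta\bar a))$.

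Let $\tau$ be a pure strategy of Abelard on $A^+$. Let $\tau'$ be the strategy on $B^+$ that answers $\bar b$ with $\beta(\tau(\alpha\bar b))$. As $\tau'$ is independent of $\sigma$, it loses to $\sigma$ with probability at least $w$.

For fixed $\sigma$ and $\tau$, a $2k$-probe can follow the play on $A^+$. When Abelard plays $a\in A$, it asks for $b=\beta(a)$ and then for $\alpha(b)$. When $\sigma$ prescribes $b\in B$, it asks for $a=\alpha(b)$ and then for $\beta(a)$.

Suppose the translation is not exposed. Then $\alpha$ and $\beta$ are mutually inverse on these elements and form a partial isomorphism. By induction on the moves, the $\beta$-image of the play is the play of $\sigma$ against $\tau'$, and the two plays have the same winner. So Eloise wins on $A^+$ with probability at least $w-\sup_P\rho(P\text{ exposes})$. Optimize over $w$ and $\rho$, and use symmetry. ∎

**Example 3.3 (An order is not enough).** Let $A_n:=(\omega,<,\{0,\dots,n-1\})$ for $n\ge1$. Choose $i<n$ uniformly. Let $\alpha:A_n\to A_{n+1}$ be the embedding whose range omits just $i$, and let $\beta$ be its inverse, extended by $\beta(i)=i$.

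A probe exposes this translation only if it asks for $\beta(i)$. As $i$ varies, each query has at most two possible answers, so a $k$-probe has fewer than $2^k$ possible queries in all. Hence $d_k(A_n,A_{n+1})\le2^k/n$.

Every sentence therefore has values on $A_n$ and $A_{n+1}$ that differ by $O(1/n)$. In particular, the indicator function of "$n$ is even" is not a value, although it is first-order in $\mathrm{HF}(A_n)$.

### 3.2 The Theorem

**Theorem 3.4 (Expressive completeness on countable structures).** For $c>0$ and $f:\mathcal C\to[c,1]$, the following are equivalent:

(i) $f$ is $\Sigma^1_1$ and Lipschitz.

(ii) There is an IF sentence $\phi$ with $v_{A^+}(\phi)=f(A)$ for all $A\in\mathcal C$.

Consequently, an arbitrary $f:\mathcal C\to[0,1]$ is $\Sigma^1_1$ and Lipschitz just in case $(1+f)/2$ is the value of a sentence.

*Proof.* (ii) ⟹ (i) follows from Propositions 2.7 and 3.2; the proof of the former applies in $\mathrm{HF}(A)$, which contains the numbers.

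For (i) ⟹ (ii), let $C,k\ge1$ witness the Lipschitz condition, and fix an integer $r\ge Ck/c$. For a structure $N$ with domain $\mathbb N$, the structure $\mathrm{HF}(N)$ has a presentation uniformly computable in $N$. So $q<f(N)$ is a lightface $\Sigma^1_1$ condition on $(q,N)$. By Kleene's normal form, there are uniformly computable trees $T_q\subseteq\mathbb N^{<\omega}$ with the following properties.

- Each branch $z$ codes a structure $N_z$ on $\mathbb N$, and $z{\restriction}n$ codes its restriction to $\{0,\dots,n-1\}$.
- The structures coded by branches of $T_q$ are exactly those $N$ with $q<f(N)$.

*The game.* Eloise is to present a numerical copy of $A$ together with an isomorphism. The quantifier prefix describes the following moves.

1. Eloise chooses $q$.
2. Abelard chooses $n$. Eloise chooses $t$, seeing only $q$ and $n$.
3. There are $r$ *rounds*, each of $k+1$ exchanges. In an exchange, Abelard chooses $x\in A^+$ and Eloise answers, seeing only $q$ and $x$.
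4. Abelard chooses $m$. Eloise chooses $t'$, seeing only $q$ and $m$.
5. Eloise chooses $u$. Abelard chooses $u'$ without seeing $u$.

Abelard otherwise sees everything. Eloise *passes* if all of the following hold:

- $q$ is a rational in $[0,1]$;
- $t$ and $t'$ are comparable nodes of $T_q$ of lengths $\#n$ and $\#m$;
- each exchange pairs a number with an element of $A$;
- in each round, the pairs whose number is less than $\#n$ form a partial isomorphism from the structure coded by $t$ to $A$.

She wins if she passes and $\langle u\rangle\oplus\langle u'\rangle<q$. This condition is first-order in $A^+$, so the game is described by an IF sentence $\phi$.

*The lower bound.* Let $q\in[0,f(A))$ be rational. Eloise fixes a branch $z$ of $T_q$ and an isomorphism between $N_z$ and $A$, and answers according to them. She always passes. Playing the lottery as in Lemma 2.9, she guarantees at least $q-1/K$ for any chosen $K$. Hence $v_{A^+}(\phi)\ge f(A)$.

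*The upper bound.* Fix a mixed strategy of Eloise. Abelard sees $q$, so we condition on it and assume it is a rational in $[0,1]$. By choosing $u'$ as in Lemma 2.9, he limits her chance of winning to $q+1/K$ times her chance of passing. This settles the case $q\le f(A)$.

Suppose $q>f(A)$, and put $\delta:=(q-f(A))/C\le1$. We claim that for every $\varepsilon>0$, Abelard can hold the probability of passing to at most $(1-\delta/k)^r+4\varepsilon$. This suffices, since
$$q(1-\delta/k)^r\le f(A)(1+C\delta/c)\,e^{-r\delta/k}\le f(A).$$

In proving the claim, we may assume that Eloise's answers in the rounds have the right sort. A wrong answer loses, and Abelard can treat it as a fixed answer of the right sort. Write $\sigma$ for her random pure strategy, $\Sigma$ for the Polish space in which it lies, and $t_n(\sigma)$, $t'_m(\sigma)$ for its answers in moves 2 and 4.

*Step 1: a limit branch.* Let $Z:=(\mathbb N\cup\{\infty\})^\omega$, a power of the one-point compactification of $\mathbb N$. If $t'_m(\sigma)$ is a node of $T_q$ of length $m$, let $z_m\in Z$ be this node padded with $\infty$. Otherwise let $z_m$ be constantly $\infty$.

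The laws of $(\sigma,z_m)$ have a fixed first marginal, and $Z$ is compact. By Prokhorov's theorem [10, Section 17], a subsequence converges weakly to the law $\Lambda$ of a pair $(\sigma,z)$. Probabilities of clopen sets converge along this subsequence. The set of points of $Z$ extending a given finite sequence of numbers is clopen. So almost surely, $z$ is either a branch of $T_q$ or takes the value $\infty$ somewhere.

*Step 2: an opponent who knows $z$.* Draw $(\sigma,z)$ from $\Lambda$, and let Abelard play the rounds knowing $z$. If $z$ is a branch, then $f(N_z)>q$, so $d_k(A,N_z)>\delta$.

In a given round, Eloise's answer function $F$ for the last exchange is a translation between $N_z$ and $A$. Conditional on $z$ and on the record of the earlier rounds, it is a random translation. Hence some $k$-probe exposes it with conditional probability greater than $\delta$. We may take the probe to be a finite decision tree, which switches to a fixed dummy query on unforeseen answers, and to make exactly $k$ queries. There are countably many such probes, so choosing the first suitable one is a measurable rule.

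Abelard runs this probe in the first $k$ exchanges. In the last exchange, he repeats one of his $k$ queries, chosen uniformly. Suppose the probe would expose $F$. If the first $k$ answers agree with $F$, their pairs do not form a partial isomorphism from $N_z$ to $A$. If some answer disagrees with $F$, he repeats that query with probability at least $1/k$, and again the pairs do not form a partial isomorphism.

Each round thus fails with conditional probability at least $\delta/k$. The probability that $z$ is a branch and that all rounds give partial isomorphisms is at most $(1-\delta/k)^r$.

*Step 3: a finite part of $z$ suffices.* Each choice of a probe is a countably-valued Borel function of $z$ and of the countably-valued record. Borel subsets of $Z$ can be approximated in measure by sets that depend on finitely many coordinates. We can therefore alter these choices, round by round, to depend only on the record and on $z{\restriction}n_0$ for some $n_0$, changing the play with probability less than $\varepsilon$.

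Now choose $n\ge n_0$ so large that each of the following events has probability less than $\varepsilon$:

- some number occurring in the rounds is at least $n$;
- $z{\restriction}n\in\mathbb N^n$, but $z$ is not a branch.

With the altered choices, the probability that $z{\restriction}n\in\mathbb N^n$ and that all rounds meet the passing condition for $t=z{\restriction}n$ is at most $(1-\delta/k)^r+3\varepsilon$.

*Step 4: the actual game.* Abelard plays $n$ and uses the answer $t_n(\sigma)$ in place of $z{\restriction}n$ to choose his probes. He then plays some $m\ge n$ from the subsequence of Step 1. Eloise can pass only if $t_n(\sigma)\in\mathbb N^n$, the rounds meet the passing condition, and $z_m{\restriction}n=t_n(\sigma)$.

For each of the finitely many outcomes of Abelard's random choices, this is a clopen condition on $(\sigma,z_m)\in\Sigma\times Z$. Its probability therefore converges to that of the same condition on $(\sigma,z)$ under $\Lambda$. When $z{\restriction}n=t_n(\sigma)$, the rounds proceed exactly as in Step 3. So the limit is at most $(1-\delta/k)^r+3\varepsilon$, and a sufficiently large $m$ proves the claim. ∎

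**Corollary 3.5 (Classes definable with a gap).** For $\mathcal D\subseteq\mathcal C$, the following are equivalent:

(i) $\mathcal D$ is $\Sigma^1_1$-definable over $\mathrm{HF}(A)$, and for some $k$ it has positive $d_k$-distance from its complement.

(ii) Some IF sentence has value $1$ on $A^+$ for $A\in\mathcal D$, and value $1/2$ on $A^+$ for $A\notin\mathcal D$.

*Proof.* Apply the theorem to the indicator function of $\mathcal D$. ∎

## 4 Concluding Remarks

We have characterized the values and the pairs of values of IF sentences on coded structures. We have also characterized, up to rescaling, the values on countably infinite structures with a number sort.

Anttila [1] reads bicompleteness theorems as measuring how much the meaning of $\phi$ leaves open about that of $\neg\phi$. On this scale, equilibrium semantics on finite structures leaves nothing open. On coded structures it leaves almost everything open: by Corollary 2.16, any two values in arithmetic whose sum is less than $1$ belong to some sentence and its negation.

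The remaining constraint has a substantial consequence. Individual values reach all of $\Sigma^1_1$, even with perfect recall. But if a sentence is determined, so that negation acts on its value by $r\mapsto1-r$, then that value is first-order definable in $M^*$. On coded structures, randomization thus makes the dual negation an operation on values only within first-order expressive power.

We leave three questions open. First, Theorem 3.4 concerns one value at a time, and we have not characterized the pairs, or the determined sentences, in the absence of coding. Second, our values are suprema, and we have not determined which of them can be attained by optimal strategies. Third, it would be interesting to know on which infinite structures every sentence with perfect recall is determined. For one-move games, the corresponding hereditary property is tied to model-theoretic stability [9].
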